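# A short proof of the classification of Frattini-injective $p$-adic analytic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snopce and Tanushevski classified the $p$-adic analytic pro-$p$ groups in which distinct finitely generated subgroups have distinct Frattini subgroups. We give a short proof that uses only linear algebra and the first-order properties of the logarithm. One comparison of two open subgroups shows that each element $x\neq 1$ acts as a scalar on the Lie algebra modulo $\log x$, and the classification follows. The proof also shows that the hypothesis is needed only for open subgroups.

## 1. Introduction

Subgroups are closed, and generation is topological. The Frattini subgroup $\Phi(H)$ of a pro-$p$ group $H$ is generated by the $p$th powers and the commutators in $H$. A pro-$p$ group is *Frattini-injective* if $H\mapsto\Phi(H)$ is injective on its finitely generated subgroups.

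**Theorem** (Snopce–Tanushevski [ST, Theorem 1.2]). *Let $G$ be a $p$-adic analytic pro-$p$ group of dimension $d\ge1$. Then $G$ is Frattini-injective if and only if it is isomorphic to one of the following:*

1. *$\mathbb Z_p^d$;*
2. *$\langle x\rangle\ltimes\mathbb Z_p^{d-1}$, where $\langle x\rangle\cong\mathbb Z_p$ and $x$ acts as multiplication by $1+p^s$, with $s\ge1$ if $p$ is odd and $s\ge 2$ if $p=2$.*

**Previous work.** The only proof I know of is the one in [ST]. It first finds an open subgroup of the required shape. For this it uses the theory of uniform groups and the Klopsch–Snopce classification of saturable groups with constant generating number on open subgroups [KS1]. It then climbs from that subgroup to $G$ by induction on both index and dimension. The climb needs two results of González-Sánchez and Klopsch [GK]: the saturability of torsion-free groups of dimension less than $p$, and a classification in dimension two for $p=2$. It also needs five auxiliary lemmas, including long computations in dimensions $p$ and $p+1$.

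The same list of groups describes the hereditarily uniform groups [KS2]. Further characterisations for $p>d$ are collected in [NS, Theorem G].

**What is new.** The proof below works in $G$ directly. It uses no earlier classification, no generating numbers and no theory of uniform or saturable groups. There is no induction on index or dimension. Apart from linear algebra, its only inputs are the textbook facts in Section 2. Section 5, which is not needed for the Theorem, shows that it suffices to assume injectivity of $\Phi$ on *open* subgroups.

**Credit.** Pairs of subgroups of the form $\langle x,B\rangle$ and $\langle xa,B\rangle$ are used in [ST, Lemmas 3.5–3.7] to exclude particular groups. The new point is that this test can be made once and for all, with $B$ and $a$ close to the identity, where it becomes a linear condition. Uniqueness of roots, and its use in the easy direction, also come from [ST]. Both are reproved here.

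## 2. Standard facts

The multiplicative group $1+2p\mathbb Z_p$ is isomorphic to $\mathbb Z_p$. Each of its nontrivial subgroups is generated by some $1+p^s$ with $s$ as in the Theorem. A *lattice* in a finite-dimensional $\mathbb Q_p$-vector space is the $\mathbb Z_p$-span of a basis.

Let $G$ be a $p$-adic analytic pro-$p$ group, with Lie algebra $L$ over $\mathbb Q_p$ and adjoint representation $\operatorname{Ad}\colon G\to \mathrm{GL}(L)$. Open subgroups of $G$ are finitely generated. The usual logarithm near $1$ extends to a continuous map $\log\colon G\to L$, by $\log g=p^{-n}\log g^{p^n}$ for large $n$. It has the following properties; see [B, Chapter III, §§4 and 7] and [DDMS, Chapters 8 and 9].

* **(L1)** $\log g^\alpha=\alpha\log g$ for $\alpha\in\mathbb Z_p$, and $\log(ghg^{-1})=\operatorname{Ad}(g)\log h$. If $g$ and $h$ commute, then $\log(gh)=\log g+\log h$.
* **(L2)** $\log$ maps some open normal subgroup $G_0$ homeomorphically onto an open neighbourhood of $0$. The inverse map $\exp$ satisfies $\log(\exp u\exp v)=u+v+O(\|u\|\,\|v\|)$.
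* **(L3)** The derivative of $\operatorname{Ad}$ is the bracket: $[\log g,v]=\lim_{n} p^{-n}\big(\operatorname{Ad}(g)^{p^n}v-v\big)$.

Let $C\subseteq D$ be lattices in $L$. If $n$ is large and $u,v\in p^nD$, then the error term in (L2) has norm $O(p^{-2n})$, so it lies in $p^nC$. This gives the form of (L2) that we use.

* **(L2′)** After multiplying $C$ and $D$ by the same large power of $p$, the set $\exp D$ is an open subgroup of $G$, and $g\mapsto\log g+C$ is a homomorphism $\exp D\to D/C$.

Since $G$ is compact, it stabilises a lattice in $L$. In particular $\det\operatorname{Ad}(x)$ is a unit for each $x\in G$, so a lattice $B$ with $\operatorname{Ad}(x)B\subseteq B$ satisfies $\operatorname{Ad}(x)B=B$.

## 3. Every element acts as a scalar

In this section $G$ is $p$-adic analytic and Frattini-injective.

Since $\Phi(\langle g\rangle)=\langle g^p\rangle$, no element has order $p$, so $G$ is torsion-free. If $g^p=h^p$, then $\langle g\rangle=\langle h\rangle$, and so $g=h$. It follows that **$\log$ is injective**: if $\log g=\log h$, then $g^{p^n}=h^{p^n}$ as soon as both powers lie in $G_0$.

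Fix $x\ne1$ in $G$ and put
$$X=\log x,\qquad T=\operatorname{Ad}(x),\qquad N=1+T+\dots+T^{p-1}.$$
As $TX=X$, the operators $T$ and $N$ also act on the $(d-1)$-dimensional space $W=L/\mathbb Q_pX$. Let $R=\mathbb Z_p[T]\subseteq\operatorname{End}(W)$. This ring preserves a lattice, so it is a finitely generated $\mathbb Z_p$-module.

**Lemma 1.** *The operator $N$ is invertible on $W$, and both $pN^{-1}$ and $(T-1)N^{-1}$ belong to $R$.*

*Proof.* For a $T$-stable lattice $B$ in $L$ or in $W$, put $B'=pB+(T-1)B$. We first show that, for $B\subseteq L$ and $c\in L$,
$$Nc\in B'\quad\Longrightarrow\quad c\in B+\mathbb Q_pX. \tag{1}$$

Suppose $Nc\in B'$, and choose $k\ge0$ with $c\in D:=p^{-k}B$. Statement (1) is unchanged when $B$ and $c$ are multiplied by the same power of $p$. By (L2′) we may therefore assume that $\log$ induces a homomorphism
$$\pi\colon\exp D\to D/pB.$$
Put $y=\exp(c)\,x$ and let $z\in\{x,y\}$. Since $D/pB$ is abelian, conjugation by $z$ induces $T$ on it in both cases. So $z$ normalises the subgroups $\exp B$ and $\exp B'$, and $H_z=\exp(B)\langle z\rangle$ is an open subgroup of $G$. Moreover,
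$$\Phi(H_z)=\exp(B')\langle z^p\rangle. \tag{2}$$
Indeed, $\Phi(H_z)$ contains $z^p$, and it contains $\ker\pi=\exp(pB)$, which consists of $p$th powers from $\exp B$. For $b\in B$ it also contains $z\exp(b)z^{-1}\exp(b)^{-1}$, whose image under $\pi$ is $(T-1)b$. So it contains the right side of (2). Conversely, $H_z/\exp B'$ is abelian, generated by $z$ and the elementary abelian group $B/B'$. This gives the other inclusion.

Because $Nc\in B'$, we have
$$y^p=\exp(c)\exp(Tc)\cdots\exp(T^{p-1}c)\,x^p\in\exp(B')\,x^p.$$
By (2), $\Phi(H_x)=\Phi(H_y)$, and hence $H_x=H_y$. Thus $\exp c=\exp(b)\,x^\alpha$ for some $b\in B$ and $\alpha\in\mathbb Z_p$. Then $x^\alpha\in\exp D$, and applying $\pi$ gives $c\equiv b+\alpha X \pmod{pB}$. This proves (1).

Now let $M$ be any $T$-stable lattice in $W$. It is the image of a $T$-stable lattice $B\subseteq L$: intersect the preimage of $M$ with a large $T$-stable lattice. Suppose $w\in W$ and $Nw\in M'$. Since $NX=pX$, we can adjust a lift $c$ of $w$ by a multiple of $X$ so that $Nc\in B'$. Then (1) gives $w\in M$.

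In particular the kernel of $N$ on $W$ is a subspace contained in $M$, so it is zero. Hence $N$ is invertible on $W$, and $N^{-1}M'\subseteq M$.

Let $f$ be $pN^{-1}$ or $(T-1)N^{-1}$. Then $f\in\mathbb Q_p[T]\subseteq \operatorname{End}(W)$, and we have shown that $f$ maps every $T$-stable lattice into itself. By the rational canonical form, some $w\in W$ is killed by no nonzero element of $\mathbb Q_p[T]$. The module $Rw=\bigcap_n(Rw+p^nM)$ is an intersection of $T$-stable lattices, so $fw\in Rw$. Hence $f\in R$. ∎

**Lemma 2.** *The operator $T$ acts on $W$ as a scalar $\lambda(x)\in1+2p\mathbb Z_p$.*

*Proof.* If $W=0$, put $\lambda(x)=1$. Otherwise regard $T$ as an operator on $W$, and note that $T^{p^n}\to1$. If $T-1\in pR$, then $R=\mathbb Z_p+pR$. So Nakayama's lemma gives
$$T-1\in pR\quad\Longrightarrow\quad R=\mathbb Z_p. \tag{3}$$

*Suppose $p$ is odd.* Let $t$ be the image of $T-1$ in $R/pR$. It is nilpotent, because $t^{p^n}$ is the image of $T^{p^n}-1$. The image of $N$ is $t^{p-1}$, so by Lemma 1, $t$ is a multiple of $t^2$. Hence $t=0$, and (3) gives $T\in1+p\mathbb Z_p$.

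*Suppose $p=2$.* Fix a $T$-stable lattice $M\subseteq W$, and let $E=\operatorname{End}(M)\supseteq R$. We claim that
$$T^2\in1+4E\quad\Longrightarrow\quad T\in1+4\mathbb Z_2. \tag{4}$$
By Lemma 1, $u=2(1+T)^{-1}$ lies in $R$. If $T^2\in 1+4E$, then
$$u^{-1}=1+u\,\frac{T^2-1}{4}\in E.$$
So $\det u$ is a unit, and $u^{-1}\in R$ by the Cayley–Hamilton theorem. As $T-1=2(u^{-1}-1)$, (3) gives $R=\mathbb Z_2$. Then $u^{-1}$ is a unit of $\mathbb Z_2$, so $T-1\in4\mathbb Z_2$. This proves (4).

The same argument applies to every $x^{2^n}$, with the same $W$ and $M$. Since $T^{2^n}\in1+4E$ for large $n$, repeated use of (4) gives $T\in1+4\mathbb Z_2$. ∎

## 4. Proof of the Theorem

**Necessity.** Let $G$ be Frattini-injective, and let $A$ be the kernel of $\det\circ\operatorname{Ad}$. By Lemma 2,
$$\det\operatorname{Ad}(x)=\lambda(x)^{d-1}\in1+2p\mathbb Z_p\qquad(x\neq1).$$
As $1+2p\mathbb Z_p\cong\mathbb Z_p$, the group $G/A$ is trivial or isomorphic to $\mathbb Z_p$, and $\lambda(a)=1$ for all $a\ne1$ in $A$.

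So for $a\in A$, the operator $\operatorname{Ad}(a)-1$ maps $L$ into $\mathbb Q_p\log a$, which it kills. Its square is therefore zero, and (L3) gives
$$[\log a,v]=(\operatorname{Ad}(a)-1)v\in\mathbb Q_p\log a\qquad(v\in L).$$
For $a,b\in A$, the bracket $[\log a,\log b]$ thus lies in $\mathbb Q_p\log a\cap\mathbb Q_p\log b$. It vanishes whether or not $\log a$ and $\log b$ are linearly independent. Hence $\log(aba^{-1})=\log b$, and $A$ is abelian. By (L1), $\log$ identifies $A$ with a compact subgroup of $L$, so $A\cong\mathbb Z_p^r$ for some $r$.

If $G=A$, then $G\cong\mathbb Z_p^d$. Otherwise choose $x$ mapping to a generator of $G/A\cong\mathbb Z_p$. Then $G=\langle x\rangle\ltimes A$, so $r=d-1$, and $\lambda:=\lambda(x)\ne1$. For $a\in A$, the element $b=xax^{-1}a^{-\lambda}$ of $A$ satisfies
$$\log b=(\operatorname{Ad}(x)-\lambda)\log a\in\mathbb Q_p\log x.$$
So $b^{p^n}\in\langle x\rangle\cap A=1$ for large $n$, and $b=1$. Thus $x$ acts on $A$ as multiplication by $\lambda$. Finally $\langle\lambda\rangle=\langle1+p^s\rangle$ for some $s$ as in the Theorem, so a suitable generator of $\langle x\rangle$ acts as $1+p^s$.

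**Sufficiency.** Each listed group has the form $G=\langle x\rangle\ltimes A$, where $\langle x\rangle\cong\mathbb Z_p$, $A\cong\mathbb Z_p^{d-1}$, and every $g\in G$ acts on $A$ by a scalar $\mu\in1+2p\mathbb Z_p$. For $a\in A$,
$$(ag)^p=a^{\nu}g^p,\qquad\text{where }\ \nu=1+\mu+\dots+\mu^{p-1}\equiv p\pmod{p^2}. \tag{5}$$
If $h^p=g^p$, then $h=ag$ with $a\in A$, because $G/A\cong\mathbb Z_p$. By (5), $a=1$. So $p$th roots in $G$ are unique.

Let $H\le G$, and write $H=B\langle h\rangle$ with $B=H\cap A$. Then $[H,H]\le B^p$, so $\Phi(H)=B^p\langle h^p\rangle$. For $b\in B$ and $g\in\langle h\rangle$, (5) gives $b^pg^p=(b^{p/\nu}g)^p$. So every element of $\Phi(H)$ is the $p$th power of an element of $H$. By uniqueness of roots,
$$H=\{g\in G: g^p\in\Phi(H)\}.$$
Thus $\Phi(H)$ determines $H$. ∎

## 5. Open subgroups suffice

**Proposition.** *Let $G$ be a $p$-adic analytic pro-$p$ group of dimension $d\geq 1$ in which distinct open subgroups have distinct Frattini subgroups. Then $G$ is one of the groups in the Theorem.*

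*Proof.* Suppose $x\in G$ has order $p$. Take an $\operatorname{Ad}(x)$-stable lattice $B$ so small that (L2′) holds for $pB\subseteq p^{-1}B$. The proof of (2) used no hypothesis on $x$, so
$$\Phi\big(\exp(B)\langle x\rangle\big)=\exp B'.$$
The open subgroup $K=\exp(p^{-1}B')$ has the same Frattini subgroup, because $\exp B'$ is its set of $p$th powers and $K/\exp B'$ is elementary abelian. Hence $x\in K\subseteq G_0$. But $\log x=0$, so $x=1$, a contradiction.

Thus $G$ is torsion-free, and $\log x\ne0$ whenever $x\ne1$. Lemmas 1 and 2 now hold as before, since the subgroups $H_x$ and $H_y$ are open.

The necessity argument in Section 4 still gives $\log(aba^{-1})=\log b$ for $a,b\in A$. So $A\cap G_0$ is a central subgroup of finite index in $A$. By Schur's theorem, a group whose centre has finite index has finite commutator subgroup. As $A$ is torsion-free, it is abelian. Then $\log|_A$ is a homomorphism with trivial kernel. The rest of the argument uses injectivity of $\log$ only on $A$ and on $G_0$, so it applies unchanged. ∎
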